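\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\GE}{\Gamma\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{t_{\rm mix}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[CLSI without H\"ormander's condition]{Complete logarithmic Sobolev inequalities without H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
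We determine all finite families of smooth vector fields on a compact manifold whose subordinated sub-Laplacian satisfies a modified logarithmic Sobolev inequality for matrix valued functions. No bracket condition is needed: it is necessary and sufficient that the flows of the fields connect any two points. We also find the order of the best constant in the underlying gradient condition. For the sub-Laplacian itself we go beyond H\"ormander systems in every dimension, and we give a necessary and sufficient condition on surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Gross \cite{Gr}, logarithmic Sobolev inequalities have been a basic link between the geometry of a diffusion and its convergence to equilibrium. On a compact manifold they are usually derived from upper bounds for the heat kernel. For a sum of squares of vector fields these bounds come from H\"ormander's condition, which asks that the iterated brackets span every tangent space, see \cite{LZ}. Quantum information theory has created a demand for versions of these inequalities for matrix valued functions, with constants independent of the size of the matrices.

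Let $\M$ be a compact connected $d$-dimensional manifold without boundary, and let $\mu$ be a probability measure with a smooth positive density. We write $Ef=\int f\,d\mu$. The entropy of a bounded measurable function $F$ with values in the positive $m\times m$ matrices is
\[ \Ent(F)=\int \tr(F\log F)\,d\mu-\tr(EF\log EF). \]
Following Gao, Junge and LaRacuente \cite{GJL}, we say that a symmetric Markov generator $B\ge0$ satisfies the \emph{complete logarithmic Sobolev inequality} $\la$-CLSI if
\begin{equation}\label{decay}
 \Ent(e^{-sB}F)\le e^{-\la s}\Ent(F)\qquad(s\ge0)
\end{equation}
for all $m$ and all $F$. This is the integrated form of the bound $\la\Ent(F)\le\int\tr(BF\log F)\,d\mu$ by the Fisher information. The case $m=1$ is the modified logarithmic Sobolev inequality, called $\la$-FLSI. The \emph{gradient condition} $\la$-$\GE$ is
\[ \la\,\Gamma_{I-E}(u,u)\le\Gamma_B(u,u)\qquad(u\in C^\infty(\M)), \]
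where $2\Gamma_B(u,u)=\overline{Bu}\,u+\bar u\,Bu-B(|u|^2)$. We drop $\la$ from these names if the property holds for some $\la>0$. Note that the equilibrium is always the mean $EF$, as it is for H\"ormander systems.

Let $X=\{X_1,\dots,X_r\}$ be smooth real vector fields and $\Delta_X=\sum_jX_j^*X_j$. The main theorem of \cite{GJL} states that $\Delta_X^\theta$ satisfies $\GE$ and CLSI for $0<\theta<1$ whenever $X$ is a H\"ormander system. CLSI at $\theta=1$ was later proved for Laplace--Beltrami operators \cite{LJL,BGJ}, for the sub-Laplacian on $SU(2)$ \cite{GG}, and then for all H\"ormander systems by Gao, Junge, LaRacuente and Li \cite{GJLL}. The criterion of \cite{GJLL} needs a bounded heat kernel. On matrix algebras, Gao and Wang \cite{GW} recently relaxed this to a completely bounded $L_2\to L_q$ estimate.

In this paper we remove H\"ormander's condition and find what replaces it. We call $X$ \emph{controllable} if any two points of $\M$ are joined by finitely many pieces of integral curves of the fields $\pm X_j$. H\"ormander systems are controllable by the Chow--Rashevskii theorem. There are also controllable systems for which the bracket condition fails \emph{at every point}, and whose semigroups never map $L_2$ into any $L_q$ with $q>2$ (Example \ref{nowhere}).

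\begin{theorem}\label{main}
Let $X$ be any finite family of smooth vector fields on $\M$, and let $B=\Delta_X^\theta$ with $0<\theta<1$. More generally, let $B=\phi(\Delta_X)$ for a nonlinear Bernstein function $\phi$ with $\phi(0)=0$. The following are equivalent:
\begin{enumerate}
\item[i)] $X$ is controllable;
\item[ii)] $B$ satisfies $\GE$;
\item[iii)] $B$ satisfies CLSI;
\item[iv)] $B$ satisfies the scalar inequality FLSI.
\end{enumerate}
\end{theorem}

Thus the hypothesis cannot be weakened further, even for scalar functions. The growth conditions imposed on $\phi$ in \cite[Section 3]{GJL} have disappeared as well.

The constant obtained in \cite[Theorem 4.4]{GJL} is $c_0\theta^2(1-\theta)t_0^{-\theta}$. Here the return time $t_0$ is the first time at which the kernel of $P_t=e^{-t\Delta_X}$ is uniformly within $1/2$ of $1$. The correct quantity turns out to be the mixing time
\[ \tm=\inf\{t>0:\ \|P_tf-1\|_1\le\tfrac12\text{ for all probability densities }f\}. \]
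Always $\tm\le t_0$, and $\tm<t_0=\infty$ in Example \ref{nowhere}.

\begin{theorem}\label{const}
\begin{enumerate}
\item[i)] For $0<\theta<1$ the best constant $\la_\theta$ in the condition $\GE$ for $\Delta_X^\theta$ satisfies
\[ \frac{1-\theta}{4}\,\tm^{-\theta}\le\la_\theta\le 2520\,\tm^{-\theta}. \]
\item[ii)] The mixing time is uniformly bounded on any family of systems of $r$ fields which is bounded in $C^\infty$ and has bounded Carnot--Carath\'eodory diameter.
\end{enumerate}
\end{theorem}

In particular, even for H\"ormander systems, a common constant can be chosen regardless of the length and the size of the brackets that are needed to span. The bound in ii) comes from compactness and is not explicit.

At $\theta=1$ controllability is still necessary, but it is no longer sufficient. Fix a Riemannian metric with volume $\mu$ and Laplacian $\Delta\ge0$, and put $\Lambda=(1+\Delta)^{1/2}$ and $\|Xu\|_2^2=\sum_j\|X_ju\|_2^2$. The relevant substitute for subellipticity is the \emph{logarithmic estimate}
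\begin{equation}\label{LE}
 \langle u,(\log\Lambda)u\rangle\le C_0\big(\|Xu\|_2^2+\|u\|_2^2\big)\qquad(u\in C^\infty(\M)).
\end{equation}
We say that $X$ \emph{spans a hypersurface foliation} if $d\ge2$ and near every point there are coordinates $(x,y)\in\R^{d-1}\times\R$ in which each $\partial_{x_i}$ is a combination of the $X_j$ with smooth coefficients.

\begin{theorem}\label{end}
\begin{enumerate}
\item[i)] If $X$ is controllable and satisfies \eqref{LE}, then $\Delta_X$ satisfies CLSI.
\item[ii)] Suppose that $d=2$, or that $X$ spans a hypersurface foliation. Then $\Delta_X$ satisfies CLSI if and only if it satisfies FLSI, and this holds if and only if $X$ is controllable and satisfies \eqref{LE}.
\end{enumerate}
\end{theorem}

For example, if $a$ vanishes at one point like $e^{-|x|^{-\kappa}}$, then $-\partial_x^2-a(x)^2\partial_y^2$ on the torus satisfies CLSI exactly for $\kappa\le2$. Its fractional powers do so for all $\kappa$. Theorems \ref{main} and \ref{end} settle the whole range $0<\theta\le1$ on surfaces. For $\theta=1$ and $d\ge3$ we have not been able to characterize CLSI for arbitrary systems.

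Let us indicate where the tools come from. That controllability leads to mixing is a well-known principle, see Arnold and Kliemann \cite{AK} and Shirikyan \cite{Sh}. Their results for vector fields assume a bracket condition at one point; for a model with a non-hypoelliptic generator see \cite{DSS}. Our lower kernel estimate uses the method of this literature, namely finite dimensional variations of the noise as in \cite{Bi,AKSS,Sh}, with the orbit theorem in place of brackets. The upper bound in Theorem \ref{const} adapts an averaging argument of Aldous \cite{Al}. Logarithmic estimates and the example $e^{-|x|^{-\kappa}}$ belong to the theory of infinitely degenerate operators \cite{KS,Mo,Ch}, and scalar logarithmic Sobolev inequalities for such operators appear in \cite{MX,DMP}. Part i) of Theorem \ref{end} combines a smoothing argument from that theory with the criterion of \cite{GJLL}. The necessity statements are, to our knowledge, new.

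The paper is organized as follows. Section 2 treats gradient forms and the mixing time. In Section 3 we relate kernel estimates to orbits and finish the proofs of Theorems \ref{main} and \ref{const}. Section 4 is devoted to $\theta=1$, and Section 5 to examples and open problems. The proof of Theorem \ref{main} follows the chart
\[ \begin{array}{ccccc}
 \text{controllable}&\stackrel{\ref{doeb}}{\Longrightarrow}&P_t\ge\delta E&\stackrel{\ref{grad}}{\Longrightarrow}&\GE\\[2pt]
 \Uparrow_{\ \ref{nodecay}}&&&&\Downarrow_{\ \ref{grad}}\\[2pt]
 \text{FLSI}&&\Longleftarrow&&\text{CLSI}
\end{array} \]

\section{Gradient forms and mixing time}

\subsection{Flows and subordination}
On smooth functions we have $-\Delta_X=\sum_jX_j^2+X_0$, where $X_0=\sum_j(\dv_\mu X_j)X_j$. We use the Friedrichs extension, and we consider the Stratonovich equation
\begin{equation}\label{sde}
 d\xi_t=X_0(\xi_t)\,dt+\sqrt2\sum_{j=1}^rX_j(\xi_t)\circ dW^j_t .
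\end{equation}
The following facts are standard.
\begin{enumerate}
\item[(F1)] (\cite[Chapters 4 and 5]{Ku}) Equation \eqref{sde} generates a continuous flow $\Phi_t$ of smooth diffeomorphisms, whose derivatives have moments of all orders. If we add a drift which depends smoothly on time and on a finite dimensional parameter, then the solution is smooth in the parameter too, and its derivatives solve the differentiated equation. If the coefficients converge in $C^\infty$, then the solutions at time $t$ converge in probability as $C^1$ functions of the initial point and of the parameter, the latter ranging over a compact set.
\item[(F2)] (The support theorem \cite{SV}, applied to the equation for $(\Phi_\tau(x),D\Phi_\tau(x))$.) Let $\varphi_\tau$ be the flow of $X_0+\sum_ju_j(\tau)X_j$ with $u$ piecewise constant. For each $x$ and $t$, with positive probability $(\Phi_\tau(x),D\Phi_\tau(x))$ stays within any prescribed distance of $(\varphi_\tau(x),D\varphi_\tau(x))$ on $[0,t]$.
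\end{enumerate}
By (F1) and It\^o's formula, $\mathbb E\,u(\Phi_t(x))$ is a smooth solution of the heat equation for smooth $u$. Hence it equals $P_tu(x)$, and the invariant subspace $C^\infty(\M)$ is a core for $\Delta_X$. We write $P_t(x,\cdot)$ for the law of $\Phi_t(x)$. The notation $P_t\ge\delta E$ means that $P_tf\ge\delta Ef$ almost everywhere for all $f\ge0$. Since $P_t$ preserves continuous functions, it is equivalent to $P_t(x,\cdot)\ge\delta\mu$ for every $x$. It persists at all later times.

A Bernstein function with $\phi(0)=0$ has the form
\[ \phi(z)=bz+\int_0^\infty(1-e^{-tz})\,\nu(dt),\qquad b\ge0,\quad\int\min(1,t)\,\nu(dt)<\infty, \]
and it is nonlinear if and only if $\nu\ne0$. There are probability measures $m_s$ on $[0,\infty)$ with Laplace transform $e^{-s\phi}$, see \cite{SSV}. Thus
\begin{equation}\label{sub}
 e^{-s\phi(\Delta_X)}=\int P_t\,m_s(dt).
\end{equation}
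For $\phi(z)=z^\theta$ we have $b=0$ and $\nu(dt)=c_\theta t^{-1-\theta}dt$. Here $c_\theta\ge\theta(1-\theta)$, because $c_\theta^{-1}\le\int_0^\infty\min(1,t)t^{-1-\theta}dt$.

\subsection{The gradient condition}
Let $B=\phi(\Delta_X)$ and $J(x,\cdot)=\int P_t(x,\cdot)\,\nu(dt)$. For smooth $u$ we have $\|u-P_tu\|_\infty\le C\min(1,t)$, and hence
\begin{align*}
 \Gamma_B(u,u)(x)&=b\sum_j|X_ju(x)|^2+\frac12\int|u(x)-u(y)|^2J(x,dy),\\
 \Gamma_{I-E}(u,u)(x)&=\frac12\int|u(x)-u(y)|^2\mu(dy).
\end{align*}
The last assertion of the next lemma is a case of \cite[Corollary 2.10]{GJL}. We include a proof because we need the decomposition.

\begin{lemma}\label{grad}
The generator $B$ satisfies $\la$-$\GE$ if and only if $J(x,\cdot)\ge\la\mu$ on $\M\setminus\{x\}$ for every $x$. In this case there are symmetric Markov operators $R_s$ with
\begin{equation}\label{split}
 e^{-sB}=e^{-\la s}R_s+(1-e^{-\la s})E,
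\end{equation}
and $B$ satisfies $\la$-CLSI.
\end{lemma}

\begin{proof}
The kernel inequality clearly implies $\la$-$\GE$. For the converse, test $\la$-$\GE$ at $x$ on functions vanishing near $x$.

Since $\phi(z)\le C(1+z)$, the space $C^\infty(\M)$ is a core for $B$, and hence for $B'=B-\la(I-E)$. On this core
\[ \langle u,B'u\rangle=b\|Xu\|_2^2+\frac12\iint|u(x)-u(y)|^2\big(J(x,dy)-\la\mu(dy)\big)\mu(dx). \]
This form is nonnegative, vanishes on constants, and does not increase when a real $u$ is composed with a smooth $1$-Lipschitz function. Its closure is therefore a Dirichlet form \cite[Theorem 3.1.1]{FOT}, and $R_s=e^{-sB'}$ is a symmetric Markov operator. Now $B'$ commutes with $E$, we have $R_sE=E$, and $e^{-s\la(I-E)}=e^{-\la s}I+(1-e^{-\la s})E$. This gives \eqref{split}.

Finally, $\rho\mapsto\tr(\rho\log\rho)$ is convex, and $F$, $R_sF$ and $EF$ have the same mean. Using \eqref{split} and then Jensen's inequality, we get
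\[ \Ent(e^{-sB}F)\le e^{-\la s}\Ent(R_sF)\le e^{-\la s}\Ent(F).\qedhere \]
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem \ref{const} {\rm i)}]
Let $t>2\tm$, and let $f,g$ be probability densities. The functions $p=\min(P_{t/2}f,1)$ and $q=\min(P_{t/2}g,1)$ have integral at least $3/4$. From $pq\ge p+q-1$ we obtain $\langle g,P_tf\rangle\ge\int pq\,d\mu\ge1/2$. Thus $P_t\ge\frac12E$, and Lemma \ref{grad} yields
\[ \la_\theta\ge\frac{c_\theta}2\int_{2\tm}^\infty t^{-1-\theta}dt\ge\frac{1-\theta}4\,\tm^{-\theta}. \]

Conversely, assume that $B=\Delta_X^\theta$ satisfies $\la$-$\GE$ with $\la>0$. Put $s=3/\la$ and $U=(40s)^{1/\theta}$. Then $e^{-\la s}\le1/20$, and
\[ m_s((U,\infty))\le2\int(1-e^{-t/U})\,m_s(dt)\le2sU^{-\theta}=\frac1{20}. \]
Let $f$ be a bounded probability density. In the rest of the proof, integrals against $m_s$ are over $[0,U]$. Set
\[ G=\int P_tf\,m_s(dt),\qquad\sigma_t=\frac{P_tf}{\max(1,G)},\qquad\sigma=\int\sigma_t\,m_s(dt)=\min(G,1). \]
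By \eqref{split} we have $e^{-sB}f\ge19/20$. By \eqref{sub}, the nonnegative function $e^{-sB}f-G$ has integral at most $1/20$. Hence $\alpha=\int\sigma\,d\mu$ lies in $[9/10,1]$.

For $T\ge U$ let $g_T=\int P_{T-t}\sigma_t\,m_s(dt)$. Then $0\le g_T\le P_Tf$ and $\int g_T\,d\mu=\alpha$. By symmetry,
\[ \|g_T\|_2^2=\iint\langle\sigma_t,P_{2T-t-t'}\sigma_{t'}\rangle\,m_s(dt)\,m_s(dt'). \]
The integrand is nonnegative, and $2T-t-t'\in[0,42U]$ for $T\in[U,21U]$. Since $\sigma\le1$, we find
\[ \frac1{20U}\int_U^{21U}\|g_T\|_2^2\,dT\le\frac1{40U}\int_0^{42U}\langle\sigma,P_\tau\sigma\rangle\,d\tau\le\frac{21}{20}\,\alpha. \]
So for some $T\in[U,21U]$ we have $\|g_T-1\|_2^2\le1-\frac{19}{20}\alpha<(2/5)^2$. It follows that
\[ \|P_{21U}f-1\|_1\le\|P_Tf-1\|_1\le2\int(1-g_T)_+\,d\mu=\|g_T-1\|_1+1-\alpha\le\frac12 . \]
Bounded densities are dense, so $\tm\le21U$. Therefore $\tm^\theta\le21\cdot120/\la$.
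\end{proof}

\section{Kernel estimates and orbits}

Let $\G$ be the group of diffeomorphisms generated by the flows $e^{sX_j}$, $1\le j\le r$. Controllability means that $\G$ acts transitively. We write $(g^*Y)(x)=Dg(x)^{-1}Y(g(x))$. The flow of $g^*X_j$ is $g^{-1}e^{sX_j}g$, which lies in $\G$ if $g$ does.

\begin{theorem}[Orbit theorem \cite{Su,St}]\label{orbit}
Every orbit $O$ of $\G$ is a connected immersed submanifold of $\M$, with
\[ T_xO=\operatorname{span}\{(g^*X_j)(x):g\in\G,\ 1\le j\le r\}\qquad(x\in O). \]
The maps $(s_1,\dots,s_n)\mapsto e^{s_1Y_1}\cdots e^{s_nY_n}x$, with $x\in O$ and each $Y_i$ of the form $g^*X_j$, are smooth maps into $O$.
\end{theorem}

An orbit carries the induced Riemannian metric, so it is $\sigma$-compact in its own topology. In particular, orbits of dimension less than $d$ have measure zero. Orbits of dimension $d$ are open. As $\M$ is connected, $X$ is controllable if and only if all orbits have dimension $d$.

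\subsection{A lower bound for the heat kernel}

\begin{lemma}\label{supp}
Let $X$ be controllable, $x\in\M$ and $t>0$.
\begin{enumerate}
\item[i)] $P_t(x,V)>0$ for every nonempty open set $V$.
\item[ii)] With positive probability the vectors $(\Phi_\tau^*X_j)(x)$, where $0\le\tau\le t$ and $1\le j\le r$, span $T_x\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $g_1,\dots,g_n\in\G$, there are times $T_1\le\dots\le T_n$ and a piecewise constant $u$, vanishing after $T_n$, such that the flow of $\sum_ju_j(\tau)X_j$ equals $g_i$ at time $T_i$. Let $\varphi^\eps_\tau$ be the flow of $X_0+\eps^{-1}\sum_ju_j(\tau/\eps)X_j$. After rescaling time on $[0,\eps T_n]$, the drift becomes $\eps X_0$. Hence, as $\eps\to0$,
\[ \varphi^\eps_{\eps T_i}\to g_i\quad\text{in }C^1,\qquad\varphi^\eps_t\to e^{tX_0}g_n . \]
For i), take $n=1$ and $g_1(x)\in e^{-tX_0}V$. For ii), take $n=d$ and use Theorem \ref{orbit} to choose $g_i$ and $j_i$ such that the vectors $(g_i^*X_{j_i})(x)$ form a basis. Both conclusions are open conditions, so (F2) applies for small $\eps$.
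\end{proof}

\begin{prop}\label{doeb}
Let $X$ be controllable and $t>0$. There is $\delta>0$ such that $P_t\ge\delta E$. The same $\delta$ works for all systems in a $C^\infty$ neighborhood of $X$.
\end{prop}

\begin{proof}
Since $t$ is arbitrary, it suffices to treat $P_{3t}$. Fix $x\in\M$. For $h_1,\dots,h_d\in C^\infty([0,t];\R^r)$ and $s$ in the closed unit ball $\mathbb B\subset\R^d$, replace $dW_\tau$ in \eqref{sde} by $dW_\tau+\sum_is_ih_i(\tau)\,d\tau$. Let $\Psi(y,s)$ be the resulting solution at time $t$, started at $y$. By (F1) it is smooth in $(y,s)$, and variation of constants gives
\[ \partial_{s_i}\Psi(x,0)=\sqrt2\,D\Phi_t(x)\sum_j\int_0^th_i^j(\tau)\,(\Phi_\tau^*X_j)(x)\,d\tau . \]
On the event in Lemma \ref{supp} ii), the right hand side is a surjective bounded linear function of $h_i\in L_2([0,t];\R^r)$. Fix a countable set of smooth functions which is dense in this space. On the event, some $d$ of them have independent images. By countability we may choose deterministic $h_1,\dots,h_d$ such that $\partial_s\Psi(x,0)$ is invertible with positive probability.

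The Cameron--Martin formula states that
\[ P_tf(y)=\mathbb E\big[f(\Psi(y,s))Z(s)\big],\qquad Z(s)=\exp\Big(-\sum_is_i\int_0^th_i\cdot dW-\frac12\Big\|\sum_is_ih_i\Big\|_2^2\Big). \]
Averaging over $s$, we get for bounded Borel $f\ge0$
\begin{equation}\label{CM}
 |\mathbb B|\,P_tf(y)=\mathbb E\int_{\mathbb B}f(\Psi(y,s))Z(s)\,ds .
\end{equation}

Consider a pair $(\psi_0,z_0)$ in $C^1(\M\times\mathbb B;\M)\times C(\mathbb B)$ with $\partial_s\psi_0(x,0)$ invertible and $z_0>0$. By the inverse function theorem there are open neighborhoods $\mathcal O$ of this pair and $U$ of $x$, and a nonempty open set $V$, such that $\psi(y,\mathbb B)\supset V$ for all $(\psi,z)\in\mathcal O$ and $y\in U$. After shrinking $\mathcal O$, the Jacobians of the maps $\psi(y,\cdot)$ are uniformly bounded above and the functions $z$ are uniformly bounded below. The area formula then gives $c>0$ with
\[ \int_{\mathbb B}f(\psi(y,s))z(s)\,ds\ge c\int_Vf\,d\mu\qquad((\psi,z)\in\mathcal O,\ y\in U). \]
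The space of pairs is separable and metrizable, so countably many such sets $\mathcal O$ cover all the pairs under consideration. One of them contains $(\Psi,Z)$ with probability $p>0$. By (F1) this probability is at least $p/2$ for all systems near $X$. For these systems \eqref{CM} yields
\begin{equation}\label{local}
 P_tf\ge c_1\,1_U\int_Vf\,d\mu\qquad(f\ge0)
\end{equation}
with a common $c_1>0$.

Choose nonzero continuous functions $0\le\chi_U\le1_U$ and $0\le\chi_V\le1_V$. By Lemma \ref{supp} i), the continuous functions $P_t\chi_U$ and $P_t\chi_V$ are strictly positive. By compactness and (F1) they are at least $c_2>0$, again for all systems near $X$. For bounded $f,g\ge0$, symmetry and \eqref{local} now show that
\[ \langle g,P_{3t}f\rangle=\langle P_tg,P_t(P_tf)\rangle\ge c_1\langle g,P_t1_U\rangle\langle f,P_t1_V\rangle\ge c_1c_2^2\,Ef\,Eg.\qedhere \]
\end{proof}

\subsection{Orbits of lower dimension}
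A Lipschitz curve is \emph{horizontal} if $\dot\gamma=\sum_ju_jX_j(\gamma)$ with $u$ bounded and measurable. The Carnot--Carath\'eodory diameter is the infimum of all $D$ such that any two points are joined in time $1$ by a horizontal curve with $|u|\le D$.

\begin{lemma}\label{thin}
If $X$ is not controllable, there is an orbit $O$ of dimension $k<d$ with the following properties. Horizontal curves starting in $O$ stay in $O$. For $x\in O$, almost surely $\Phi_t(x)\in O$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $O$ be an orbit of minimal dimension $k$. Then $k<d$. By Theorem \ref{orbit} the dimension of the orbit through a point is lower semicontinuous. Hence every $p$ in the closure of $O$ lies on an orbit of dimension $k$.

Choose fields $Y_1,\dots,Y_k$ of the form $g^*X_j$ which are independent at $p$, and a small $(d-k)$-dimensional transversal $\Sigma$ through $p$. For small $\eta$ the map
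\[ (-\eta,\eta)^k\times\Sigma\ni(s,c)\mapsto e^{s_1Y_1}\cdots e^{s_kY_k}c \]
is a diffeomorphism onto a neighborhood $N$ of $p$. Each slice $\{c=\text{const}\}$ is closed in $N$ and lies in one orbit. The slices contained in $O$ are open in the topology of $O$, since they have dimension $k$.

Suppose now that a curve $\gamma:[0,\zeta)\to O$, with $\zeta<\infty$, is continuous in the topology of $O$ and converges in $\M$ to $p$. For times near $\zeta$ it lies in $O\cap N$, which is a disjoint union of open slices. So it remains in a single slice. This slice contains $p$, and therefore $\gamma$ converges in $O$.

All the fields $X_0,\dots,X_r$ are tangent to $O$. We can thus solve \eqref{sde}, or the equation of a horizontal curve, on the manifold $O$ up to its explosion time $\zeta$. By uniqueness this solution agrees on $[0,\zeta)$ with the solution on $\M$. If $\zeta$ were finite, it would converge in $\M$, and hence in $O$. This is incompatible with explosion.
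\end{proof}

The next proposition shows that one such orbit, although it has measure zero, retains a fixed fraction of the entropy for all times.

\begin{prop}\label{nodecay}
Suppose that $X$ is not controllable. Let $m$ be any probability measure on $[0,\infty)$, and let $S=\int P_t\,m(dt)$. Then
\[ \sup_f\frac{\Ent(Sf)}{\Ent(f)}\ge\frac1{2d}, \]
where $f$ ranges over the bounded nonconstant probability densities.
\end{prop}

\begin{proof}
Take $O$ from Lemma \ref{thin} and $x\in O$. Let $f_\eps$ be the normalized indicator function of the Riemannian ball of radius $\eps$ around $x$. Then $\Ent(f_\eps)=d\log(1/\eps)+O(1)$. Let $T$ have law $m$ and $Y$ have density $f_\eps$, with $T$, $Y$ and the flow independent. By symmetry of $P_t$, the point $\Phi_T(Y)$ has density $Sf_\eps$.

Almost surely $\Phi_T$ is Lipschitz and $\Phi_T(x)\in O$. Hence there are $L<\infty$ and a set $K$, compact in the topology of $O$, such that
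\[ \mathbb P\big(\Phi_T(x)\in K,\ \operatorname{Lip}(\Phi_T)\le L\big)\ge\tfrac12 . \]
Neither depends on $\eps$. The closed $L\eps$-neighborhood $N_\eps$ of $K$ therefore satisfies $\int_{N_\eps}Sf_\eps\,d\mu\ge1/2$. On the other hand, $K$ is covered by finitely many Lipschitz images of a $k$-dimensional cube, so $\mu(N_\eps)\le C\eps^{d-k}$. Jensen's inequality on $N_\eps$ and on its complement gives
\[ \Ent(Sf_\eps)\ge\frac12\log\frac1{\mu(N_\eps)}-\log2\ge\frac{d-k}2\log\frac1\eps-C' . \]
Letting $\eps\to0$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume i). Since $\nu\ne0$, there is $t>0$ with $\nu([t,\infty))>0$. By Proposition \ref{doeb} we have $P_\tau\ge\delta E$ for all $\tau\ge t$. Thus $J(x,\cdot)\ge\delta\,\nu([t,\infty))\,\mu$ for every $x$, and Lemma \ref{grad} gives ii). The same lemma shows that ii) implies iii), and iii) trivially implies iv). If i) fails, then \eqref{sub} and Proposition \ref{nodecay} contradict \eqref{decay} for scalar functions as soon as $e^{-\la s}<1/(2d)$.
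\end{proof}

\begin{proof}[Proof of Theorem \ref{const} {\rm ii)}]
Suppose that the mixing times of systems $X^{(n)}$ in the family tend to infinity. By the Arzel\`a--Ascoli theorem we may assume that $X^{(n)}\to X$ in $C^\infty$. Any two points are joined in time $1$ by $X^{(n)}$-horizontal curves with uniformly bounded controls. Along a subsequence the curves converge uniformly and the controls converge weak$^*$. The limit is an $X$-horizontal curve joining the same points. By Lemma \ref{thin}, $X$ is controllable.

Proposition \ref{doeb} now gives $\delta>0$ such that $P_1^{(n)}\ge\delta E$ for all large $n$. This implies $\|P_l^{(n)}f-1\|_1\le2(1-\delta)^l$ for all probability densities $f$ and all $l\in\mathbb N$, a contradiction.
\end{proof}

\section{The sub-Laplacian itself}

We use two consequences of the pseudodifferential calculus of $\Lambda$, see \cite{Se} and \cite[Chapter XII]{Ta}.
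\begin{enumerate}
\item[(P1)] The operators $\Lambda^sX_j\Lambda^{-s}-X_j$ are bounded on $L_2$, uniformly for $|s|\le d$.
\item[(P2)] If $|\omega^{(l)}(z)|\le C_lz^{-l}$ for $z\ge1/2$ and all $l\ge0$, then $[X_j,\omega(\Lambda)]$ is bounded on $L_2$. The bound depends on $\omega$ only through the constants $C_l$.
\end{enumerate}
We also need the following criterion.

\begin{theorem}[{\cite[Theorem 1.3]{GJLL}}]\label{GJLL}
An ergodic symmetric Markov semigroup on a probability space satisfies CLSI if it has a spectral gap and maps $L_1$ boundedly into $L_\infty$ at some time.
\end{theorem}

\subsection{From the logarithmic estimate to CLSI}

\begin{proof}[Proof of Theorem \ref{end} {\rm i)}]
By Proposition \ref{doeb} we have $P_1\ge\delta E$. Thus $\|P_1-E\|_{2\to2}\le1-\delta$, which gives ergodicity and a spectral gap.

Let $u$ be smooth, $c=1/(2C_0)$, $s=ct$ and $v=\Lambda^sP_tu$. For $0\le s\le d$ we deduce from (P1) that
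\[ \operatorname{Re}\langle\Lambda^s\Delta_X\Lambda^{-s}v,v\rangle=\sum_j\operatorname{Re}\langle\Lambda^sX_j\Lambda^{-s}v,\Lambda^{-s}X_j\Lambda^sv\rangle\ge\tfrac12\|Xv\|_2^2-C_1\|v\|_2^2 . \]
Together with \eqref{LE} this gives
\[ \frac12\frac d{dt}\|v\|_2^2=c\langle v,(\log\Lambda)v\rangle-\operatorname{Re}\langle\Lambda^s\Delta_X\Lambda^{-s}v,v\rangle\le\big(C_1+\tfrac12\big)\|v\|_2^2 . \]
By Gr\"onwall's lemma, $P_T$ with $T=d/c$ maps $L_2$ boundedly into the Sobolev space $H^d\subset L_\infty$. By symmetry $P_{2T}$ maps $L_1$ into $L_\infty$, and Theorem \ref{GJLL} applies.
\end{proof}

\subsection{From the scalar inequality to the logarithmic estimate}
Write $\|u\|_X^2=\|Xu\|_2^2+\|u\|_2^2$. The idea is to test the scalar inequality on functions supported in a thin slab along a leaf, and to apply the result to difference quotients.

\begin{lemma}\label{high}
Suppose that $X$ spans a hypersurface foliation and that $\Delta_X$ satisfies FLSI. Then
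\[ \|1_{[R,\infty)}(\Lambda)u\|_2^2\le\frac C{\log R}\,\|u\|_X^2\qquad(R>4,\ u\in C^\infty(\M)). \]
\end{lemma}

\begin{proof}
We may assume that all functions are real. Differentiate \eqref{decay} at $s=0$ for $F=u^2+\eps$ and let $\eps\to0$. This gives $\la\Ent(u^2)\le4\|Xu\|_2^2$. By Jensen's inequality on the support of $u$,
\begin{equation}\label{FK}
 \|u\|_2^2\,\log\frac1{\mu(\supp u)}\le\frac4\la\,\|Xu\|_2^2 .
\end{equation}

Around a given point choose coordinates $(x,y)$ as in the definition, centered at this point and defined near $[-3,3]^d$. Write $X_j=b_j\cdot\nabla_x+a_j\partial_y$ and $a=(\sum_ja_j^2)^{1/2}$. The function $a$ is Lipschitz. Since the $\partial_{x_i}$ are combinations of the $X_j$, on the cube we have
\begin{equation}\label{comp}
 C^{-1}\sum_j|X_ju|^2\le|\nabla_xu|^2+a^2|\partial_yu|^2\le C\sum_j|X_ju|^2 .
\end{equation}
Moreover, $\mu$ is comparable to Lebesgue measure there.

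Fix a nonzero $\chi\in C_c^\infty(0,1)$. For $0<h<1/2$ and $|y_0|\le2$ put
\[ a_h(x,y_0)=\min_{y_0\le y\le y_0+h}a(x,y). \]
For $g\in C_c^\infty((-1,1)^{d-1})$, apply \eqref{FK} to $u=g(x)\chi((y-y_0)/h)$. Its support has measure at most $Ch$, and on it $a\le a_h+Ch$. Using \eqref{comp} and dividing by $h$, we obtain
\begin{equation}\label{schr}
 \log\frac1h\int g^2\,dx\le C\int\Big(|\nabla g|^2+h^{-2}a_h(x,y_0)^2g^2+g^2\Big)dx .
\end{equation}

Now let $v\in C_c^\infty((-1,1)^d)$ and take $g=v(\cdot,y_0+h)-v(\cdot,y_0)$. By the Cauchy--Schwarz inequality,
\[ h^{-2}a_h(x,y_0)^2g(x)^2\le\frac1h\int_{y_0}^{y_0+h}a(x,y)^2|\partial_yv(x,y)|^2\,dy . \]
We integrate \eqref{schr} over $y_0\in[-2,2]$ and use \eqref{comp} again. The result is
\[ \log\frac1h\iint|v(x,y+h)-v(x,y)|^2\,dx\,dy\le C\|v\|_X^2 . \]
Hence the average $v_h(x,y)=h^{-1}\int_0^hv(x,y+\eta)\,d\eta$ satisfies
\[ \|v-v_h\|_2\le C(\log(1/h))^{-1/2}\|v\|_X,\qquad\|v_h\|_{H^1}\le Ch^{-1}\|v\|_X . \]
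The second bound follows from \eqref{comp} and $\|\partial_yv_h\|_2\le Ch^{-1}\|v\|_2$.

Multiplication by a fixed smooth function is bounded for $\|\cdot\|_X$. With a finite partition of unity we can thus write any smooth $u$ as $u'+u''$, where
\[ \|u'\|_2\le C(\log(1/h))^{-1/2}\|u\|_X,\qquad\|\Lambda u''\|_2\le Ch^{-1}\|u\|_X . \]
Since $\|1_{[R,\infty)}(\Lambda)u\|_2\le\|u'\|_2+R^{-1}\|\Lambda u''\|_2$, the choice $h=R^{-1/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end} {\rm ii)}]
In view of part i), it remains to show that FLSI implies controllability and \eqref{LE}. Controllability follows from Proposition \ref{nodecay}, with $m$ a point mass at a large time. In particular the $X_j$ have no common zero. If $d=2$, the flow box theorem then shows that $X$ spans a hypersurface foliation. So Lemma \ref{high} applies in both cases.

Choose a real $\omega\in C_c^\infty(1/2,2)$ such that the functions $\omega_k(z)=\omega(2^{-k}z)$ satisfy $\sum_{k\ge0}\omega_k^2=1$ on $[1,\infty)$. Put $u_k=\omega_k(\Lambda)u$. By Lemma \ref{high} with $R=2^{k-1}$ for $k\ge4$, and trivially for $k<4$, we have $(k+1)\|u_k\|_2^2\le C\|u_k\|_X^2$. Therefore
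\[ \langle u,(\log\Lambda)u\rangle\le\sum_k(k+1)\|u_k\|_2^2\le C\|u\|_X^2+C\sum_{j,k}\|[X_j,\omega_k(\Lambda)]u\|_2^2 . \]
The functions $\sum_{k\le n}\pm\omega_k$ satisfy the hypothesis of (P2), uniformly in $n$ and in the signs. Averaging over the signs gives $\sum_{k\le n}\|[X_j,\omega_k(\Lambda)]u\|_2^2\le C\|u\|_2^2$ for all $n$. This proves \eqref{LE}.
\end{proof}

\section{Examples and counterexamples}

\subsection{Systems which are nowhere H\"ormander}

\begin{exam}\label{nowhere}
Let $a,b$ be nonzero smooth real functions on $\mathbb T=\R/2\pi\mathbb Z$ with disjoint supports. On $\mathbb T^3$ with Haar measure consider
\[ X_1=\partial_x,\qquad X_2=a(x)\partial_y,\qquad X_3=b(x)\partial_z . \]
The Lie algebra is spanned by $\partial_x$ and the fields $a^{(l)}\partial_y$, $b^{(l)}\partial_z$. It has rank at most $2$ at every point. The system is nevertheless controllable: we adjust $y$ where $a\ne0$, then $z$ where $b\ne0$, and finally $x$. By Theorem \ref{main}, $B=\Delta_X^\theta$ satisfies $\GE$ and CLSI for all $0<\theta<1$, and $\tm<\infty$.

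No argument based on $L_2\to L_q$ bounds can give this. Fix a smooth $g\ne0$ supported where $a=0$, and let $u=g(x)\chi(y)$ with $\|u\|_2=1$. Then $\kappa=\|Xu\|_2^2$ does not depend on $\chi$, while $\mu(\supp u)$ can be arbitrarily small. By the inequalities of Jensen and H\"older,
\[ e^{-s\kappa^\theta}\le\langle u,e^{-sB}u\rangle\le\|e^{-sB}\|_{2\to q}\,\mu(\supp u)^{1/2-1/q}. \]
So $\|e^{-sB}\|_{2\to q}=\infty$ for all $s$ and all $q>2$. The same holds for $\theta=1$, and hence $t_0=\infty$. The functions $u$ also violate \eqref{FK}. Thus $\Delta_X$ fails even the scalar inequality FLSI, although all its fractional powers satisfy CLSI.
\end{exam}

For real analytic fields, the tangent spaces of the orbits are spanned by iterated brackets, by Nagano's theorem \cite{Na}. In this case Theorem \ref{main} provides a converse to the theorem of \cite{GJL}.

\begin{cor}
Let $\M$ and $X$ be real analytic, and let $0<\theta<1$. Then $\Delta_X^\theta$ satisfies CLSI if and only if $X$ is a H\"ormander system.
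\end{cor}

\subsection{A sharp threshold at $\theta=1$}

\begin{exam}
Let $\kappa>0$ and $a(x)=\exp(-|\sin(x/2)|^{-\kappa})$, and consider $X=\{\partial_x,a(x)\partial_y\}$ on $\mathbb T^2$. This system is controllable, and the bracket condition fails on $\{x=0\}$. Let $e(n)$ be the lowest eigenvalue of $-\partial_x^2+n^2a^2$ on $\mathbb T$. Expanding in Fourier series in $y$, we see that \eqref{LE} holds if and only if $e(n)\ge c\log n$ for large $n$.

Both $\{na\le1\}$ and $\{na\le\sqrt n\}$ are intervals of length comparable to $\ell=(\log n)^{-1/\kappa}$. A test function supported in the first gives $e(n)\le C\ell^{-2}$. Outside the second the potential is at least $n$, so Poincar\'e's inequality on the doubled interval gives $e(n)\ge c\min(\ell^{-2},n)$. Hence $e(n)$ is comparable to $(\log n)^{2/\kappa}$.

By Theorem \ref{end}, $\Delta_X$ satisfies CLSI if $\kappa\le2$, and it fails FLSI if $\kappa>2$. By Theorem \ref{main}, $\Delta_X^\theta$ satisfies CLSI for all $\kappa>0$ and $0<\theta<1$.
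\end{exam}

\subsection{Open problems}
The following questions are not answered by our methods.

\begin{prob}
1) Let $d\ge3$. Does FLSI for $\Delta_X$ imply CLSI for every smooth system $X$?

2) Are the best constants in FLSI and CLSI for $\Delta_X^\theta$ comparable, with a factor depending only on $\theta$?
\end{prob}

\end{document}
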